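\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\G}{\Gamma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}
\title{Undecidability of expansiveness for semigroup actions on connected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Suppose that a semigroup $\G$ acts on a compact abelian group $G$ by continuous
endomorphisms. One calls the action {\it expansive} when some neighborhood of
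$0$ contains no orbit other than $\{0\}$. We say that the action has
{\it Furstenberg's property} when every closed set $Z\ne G$ with $\G Z\subset Z$
is finite.

Both properties are well understood for commuting maps. Schmidt \cite{Sc}
expressed expansiveness of algebraic $\Z^d$-actions through the position of an
affine variety relative to the unit torus. Furstenberg \cite{F} proved that
multiplication by $2$ and $3$ on the circle has the second property, and Berend
\cite{Be} determined, in terms of eigenvalues, all commutative semigroups of
toral endomorphisms which share it.

Much later work has aimed at removing commutativity. Bhattacharya \cite{Bh}
showed that an arbitrary semigroup acts expansively on a connected Lie group
exactly when no non-zero vector of the Lie algebra has a bounded orbit, and he
proved a similar theorem for solenoids. For abelian semigroups and virtually
nilpotent groups he turned this into a condition on weights. A criterion for
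group actions on general compact abelian groups is given in \cite{CL}. Closed
invariant sets of non-commuting toral maps were studied in \cite{GS}, \cite{Mu}
and \cite{BQ}. These results raise the question whether the properties can
actually be tested, as they can in the classical examples. For expansive actions
of the Heisenberg group, Lind and Schmidt \cite{LS} ask this explicitly.

Here we answer the question for finite-dimensional connected groups. For actions
of groups, expansiveness can be tested. For semigroups, neither expansiveness nor
Furstenberg's property can be tested, even when the semigroup is generated by two
automorphisms of a fixed torus. So the criteria of \cite{Bh} and \cite{Be} in
terms of weights and eigenvalues have no effective extension to general
semigroups.

Section 2 collects the facts that we quote. Section 3 contains the positive
result. Given $A_1,\ldots,A_r\in GL(n,\Q)$, let $G$ be the dual of the smallest
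subgroup of $\Q^n$ which contains $\Z^n$ and is mapped into itself by the
transposes $A_i^t$. The semigroup $\G$ generated by the $A_i$ acts on the
solenoid $G$. If the matrices are integral, then $G=\T^n$.

\begin{thmA}
Assume that one of the following conditions holds.

a) $\G$ is a group.

b) $\G$ is contained in a virtually solvable subgroup of $GL(n,\Q)$.

c) The matrices $A_i$ are integral and $n\le 3$.

\noindent
Then $\G$ acts expansively on $G$ if and only if there is no non-zero positive
semidefinite real symmetric matrix $S$ with $A_iSA_i^t\le S$ for all $i$.
In each of these cases expansiveness is decidable.
\end{thmA}

Section 4 is devoted to the main theorem. We say that an action on a torus is
{\it of rigid type} if it is expansive and has Furstenberg's property. We say
that it is {\it of flexible type} if every neighborhood of $0$ contains an
infinite orbit.

\begin{thmB}
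Let $\mathcal P$ be a property which holds for all actions of rigid type and
fails for all actions of flexible type.

a) There is a finite set $\Sigma\subset SL(10,\Z)$ such that no algorithm
decides, given $A\in SL(10,\Z)$, whether the action on $\T^{10}$ of the semigroup
generated by $\Sigma$ and $A$ has $\mathcal P$.

b) There are an integer $n$ and an involution $B\in SL(n,\Z)$ such that no
algorithm decides, given a hyperbolic matrix $A\in SL(n,\Z)$, whether the action
on $\T^n$ of the semigroup generated by $A$ and $B$ has $\mathcal P$.

\noindent
The data $\Sigma$, $n$ and $B$ do not depend on $\mathcal P$.
\end{thmB}

The theorem applies to expansiveness and to Furstenberg's property. It also
applies to the statement that each orbit is finite or dense, and to the statement
that each orbit closure is a finite union of cosets of subtori.

\begin{remark}
The closest earlier result is the theorem of Blondel and Tsitsiklis \cite{BT}
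that boundedness of a semigroup generated by two rational matrices is
undecidable; see \cite{BC} for fixed dimension. It does not apply to tori as it
stands, since a bounded semigroup of integer matrices is finite. From these papers we take
the idea of restarting a computation with a map of rank one, and the use of block
matrices to reduce the number of generators. Our encoding of the word problem is
that of Mihailova \cite{Mi}. Orthogonal matrices and quaternions were used in
undecidability proofs in \cite{BJKP} and \cite{BP}. The additional steps here are
the passage to invertible integral matrices, and a dichotomy which converts
boundedness at one real place into a description of all closed invariant sets.
\end{remark}

\section{Preliminaries}

All semigroups below contain the identity. A linear map is a {\it contraction}
for a given norm if its operator norm is at most $1$. The following statement is
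a special case of Theorems A and B of \cite{Bh}.

\begin{proposition}\label{crit}
Let $\G$ be generated by $A_1,\ldots,A_r\in GL(n,\Q)$, and let $G$ be the
solenoid defined in the introduction. The action of $\G$ on $G$ is expansive
if and only if $\G v$ is unbounded for every non-zero $v\in\R^n$.
\end{proposition}

We also use four classical results.

\begin{enumerate}
\item The first order theory of the ordered field $\R$ is decidable \cite{T}.
\item Some finitely presented group has an unsolvable word problem
(Novikov and Boone; see \cite[Chapter 12]{Ro}).
\item A virtually solvable subgroup of $GL(p,\C)$ has a triangularizable normal
subgroup of finite index (Lie, Kolchin and Mal'cev; see \cite[Chapter 3]{W}).
\item If two hyperbolic elements of $SL(2,\R)$ have no common eigenvector, then
suitable powers of them freely generate a free group. This follows from the
ping-pong lemma \cite[II.B]{H}.
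\end{enumerate}

An expansive action always has a finite certificate.

\begin{proposition}\label{cert}
In the situation of Proposition \ref{crit}, the action is expansive if and only
if the following holds for some $l\ge1$: for each unit vector $v$ there is a
product $\gamma$ of at most $l$ generators with $|\gamma v|>2$. For a given $l$
this condition is decidable.
\end{proposition}

\begin{proof}
If the condition holds, then repeated use of it shows that all non-zero orbits
are unbounded. If all non-zero orbits are unbounded, then the open sets
$\{v:|\gamma v|>2\}$ cover the unit sphere, and finitely many of them suffice.
For fixed $l$ the condition is a first order sentence over $\R$.
\end{proof}

\section{Actions of groups and solvable semigroups}

The three cases of Theorem A rest on a single lemma.

\begin{lemma}\label{herm}
Let $\G$ satisfy a), b) or c). Let $W\subset\C^n$ be a minimal non-zero
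$\G$-invariant subspace, and suppose that $\G|_W$ is bounded. Then $W$ carries a
Hermitian norm for which all elements of $\G$ are contractions.
\end{lemma}

\begin{proof}
In case a) the closure of $\G|_W$ is a compact group, so it preserves a Hermitian
norm.

In case b) let $\Lambda\subset GL(W)$ be the group generated by $\G|_W$. Choose a
triangularizable normal subgroup $\Lambda_0$ of finite index, and let
$W_1,\ldots,W_p$ be its non-zero common eigenspaces. The group $\Lambda$ permutes
these spaces. Minimality of $W$ shows that it does so transitively and that
$W=W_1\oplus\cdots\oplus W_p$. The stabilizer of $W_1$ has finite image in
$PGL(W_1)$, and therefore acts by similarities for some Hermitian norm on $W_1$.
Carry this norm to each $W_j$ by one element of $\Lambda$. Then every element of
$\Lambda$ maps each $W_j$ onto some $W_{j'}$ by a similarity. It follows that on
each $W_j$ the norm
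$$|w|_*=\sup_{\gamma\in\G}|\gamma w|$$
is a constant multiple of $|w|$, so it is Hermitian. Elements of $\G$ permute the
summands and do not increase $|\cdot|_*$ on any of them. The orthogonal sum of
these norms has the required property.

In case c) any Hermitian norm will do if $\dim W=1$. Let $\dim W\ge2$. For each
field automorphism $\sigma$ of $\C$, the space $\sigma W$ is again minimal
invariant. It meets $W$ non-trivially because $n\le3$, so $\sigma W=W$. Hence the
reduced echelon basis of $W$ is rational, and $W$ is spanned by $W\cap\Z^n$. Since
$\G|_W$ is bounded and maps this discrete set into itself, it is finite. A finite
semigroup of invertible maps is a group, and we conclude as in case a).
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that $S$ exists, and choose $v\ne0$ with $vv^t\le S$. For $\gamma\in\G$
we have $(\gamma v)(\gamma v)^t\le\gamma S\gamma^t\le S$, so
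$|\gamma v|^2\le\operatorname{tr}S$. By Proposition \ref{crit} the action is not
expansive.

Conversely, suppose that the action is not expansive. The vectors of $\C^n$ with
bounded orbit form a non-zero invariant subspace. Choose a minimal non-zero
invariant subspace $W$ inside it, with the norm of Lemma \ref{herm}. Let $J$ be a
matrix whose columns are an orthonormal basis of $W$. Then $A_iJ=Ja_i$ with
$a_ia_i^*\le I$, which gives $A_iJJ^*A_i^t\le JJ^*$. We may take for $S$ the real
part of $JJ^*$.

The existence of $S$ is a first order sentence over $\R$, so it can be decided.
\end{proof}

\section{Undecidable actions on tori}

In this section $\cO=\Z[\sqrt2]\subset\R$, and $a\mapsto a'$ is the non-trivial
automorphism of $\cO$. We put
$$\eta=3-2\sqrt2,\qquad\text{so that}\qquad 0<\eta<1,\quad \eta'=\eta^{-1}.$$
The map $a\mapsto(a,a')$ embeds $\cO$ as a lattice in $\R^2$. Let $T$ be the
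quotient, a two-dimensional torus on which $\cO$ acts. A matrix $M\in M(k,\cO)$
acts on $T^k\cong\T^{2k}$. On the Lie algebra $\R^k\times\R^k$ it acts as
$(M,M')$, so the determinant of the corresponding integer matrix is the norm of
$\det M$. Therefore the group
$$\mathcal G_k=\{M\in M(k,\cO):\det M\in\pm\eta^{\Z}\}$$
is embedded in $SL(2k,\Z)$, and the embedding is computable. Whenever we call a
subset of $\mathcal G_k$ bounded, or one of its elements a contraction, we refer
to the action on the first factor $\R^k$ only.

In 4.1 we show that, for a certain class of semigroups, boundedness determines
the type of the action. In 4.2 we encode the word problem as a boundedness
problem in $\mathcal G_5$. The two parts of Theorem B are proved in 4.3 and 4.4.

\subsection{A dichotomy for closed invariant sets}

We write $e_{ij}$ for the matrix units.

\begin{definition}
Let $k\ge2$. A semigroup $\G\subset\mathcal G_k$ is {\it ample} if it contains a
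scalar matrix $\tau=\eta^NI$ with $N\ge1$, and if for some integer $q\ge1$ the
semigroup
$$\widetilde\G=\bigcup_{h\ge0}\tau^{-h}\G$$
contains $I+ae_{ij}$ for all $a\in q\cO$ and all $i\ne j$.
\end{definition}

\begin{lemma}\label{elem}
Let $k\ge2$ and $q\ge1$. If an infinite closed set $Z\subset T^k$ is invariant
under $I+ae_{ij}$ for all $a\in q\cO$ and $i\ne j$, then $Z=T^k$.
\end{lemma}

\begin{proof}
For $x\in T$ let $H(x)$ be the closure of the group $q\cO x$. Let $\chi$ be a
non-zero element of $\widehat T\cong\Z^2$. Multiplication by $\sqrt2$ has no
rational eigenvalue, so $q\cO\chi$ has finite index in $\widehat T$. Hence the
points $x$ for which $\chi$ is trivial on $H(x)$ form a finite subgroup of $T$.

We draw two conclusions. First, $H(x)=T$ if $x$ has infinite order. Second, if
$x_1,x_2,\ldots$ are distinct, then the Haar measures of the groups $H(x_h)$
converge weakly to that of $T$. In particular each non-empty open set meets
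$H(x_h)$ for all large $h$.

As $Z$ is infinite, there are an index $j$ and a sequence $z^{(h)}\to z$ in $Z$
whose $j$-th coordinates are distinct. We can add arbitrary elements of
$H(z^{(h)}_j)$ to the other coordinates of $z^{(h)}$ without leaving $Z$. Letting
$h\to\infty$, we find that $Z$ contains $\{x:x_j=z_j\}$. Now fix $i\ne j$ and
apply the matrices $I+ae_{ji}$ to this set. It follows that $Z$ contains every
$x$ for which $x_i$ has infinite order. Such points are dense.
\end{proof}

\begin{proposition}\label{dich}
Let $\G\subset\mathcal G_k$ be finitely generated and ample. Its action on $T^k$
is of flexible type if $\G$ is bounded, and of rigid type otherwise.
\end{proposition}

\begin{proof}
Suppose that $\G$ is bounded. If $v\in\R^k$ is non-zero and small, then the whole
orbit of $(v,0)$ is close to the origin of $\R^k\times\R^k$. This orbit is
infinite because $\tau\in\G$, and it projects injectively to $T^k$. So the action
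is of flexible type.

Now suppose that $\G$ is unbounded. If $(v,w)\in\R^k\times\R^k$ has a bounded
orbit, then $w=0$, since $\tau$ multiplies $w$ by $\eta^{-N}$. The vectors
$v\in\R^k$ with bounded orbit form a proper subspace. It is invariant under $\G$
and under scalars, hence under all $I+qe_{ij}$ with $i\ne j$. These matrices act
irreducibly, so the subspace is zero. By Proposition \ref{crit} the action is
expansive. Let $U$ be an open neighborhood of $0$ containing no non-zero orbit.

Let $Z\ne T^k$ be a non-empty closed set with $\G Z\subset Z$. The compact sets
$\tau^hZ$ decrease, and they are $\G$-invariant because $\tau$ is central. Their
intersection $Z_\infty$ satisfies $\tau Z_\infty=Z_\infty$, so it is invariant
under $\widetilde\G$. By Lemma \ref{elem} it is finite. Its points are then
periodic for the hyperbolic automorphism $\tau$, and so $pZ_\infty=\{0\}$ for some
integer $p\ge1$. By compactness, $p\tau^hZ\subset U$ for some $h$. The set
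$p\tau^hZ$ is $\G$-invariant, so it equals $\{0\}$. Thus $pZ=\{0\}$, and $Z$ is
finite.
\end{proof}

\subsection{Encoding the word problem}

Put $b=1-\sqrt2$. Consider the ring of quaternions
$$\mathcal Q=\cO+\cO\mathbf i+\cO\mathbf j+\cO\mathbf{ij},\qquad
\mathbf i^2=-1,\quad\mathbf j^2=b,\quad\mathbf{ji}=-\mathbf{ij},$$
and identify it with $\cO^4\subset\R^4$. Its reduced norm
$$\nu(x)=x_0^2+x_1^2-b(x_2^2+x_3^2)$$
is multiplicative, and it is positive definite on $\R^4$ since $b<0$. The inner
product $\langle\cdot,\cdot\rangle$ with $\langle x,x\rangle=\nu(x)$ takes values
in $\cO$ on $\mathcal Q$.

\begin{lemma}\label{free}
The group $\mathcal Q^1=\{x\in\mathcal Q:\nu(x)=1\}$ contains free groups of every
finite rank.
\end{lemma}

\begin{proof}
The elements $\sqrt2-1+\sqrt2\,\mathbf j$ and $\sqrt2-1+\sqrt2\,\mathbf{ij}$ lie
in $\mathcal Q^1$. Since $b'>0$, a ring homomorphism $\mathcal Q\to M(2,\R)$ is
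defined by
$$a\mapsto a'I\ \ (a\in\cO),\qquad
\mathbf i\mapsto\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\mathbf j\mapsto\sqrt{b'}\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
The images of our two elements have determinant $1$ and trace $-2-2\sqrt2$. The
first has eigenvectors $(1,0)$ and $(0,1)$, and the second has eigenvectors
$(1,\pm1)$. So suitable powers generate a free group of rank two, and this
contains free groups of all finite ranks.
\end{proof}

We fix a finite presentation of a group with unsolvable word problem, and we
realize the free group $F$ on its generators as a subgroup of $\mathcal Q^1$. Let
$\mathcal N\subset F$ be the normal closure of the relators. No algorithm decides
whether a given $g\in F$ belongs to $\mathcal N$.

Write points of $\R^5$ as $z=(x,t)$ with $x\in\R^4$ and $t\in\R$, and put
$\|z\|_0=\max(\sqrt{\nu(x)},|t|)$.

\begin{proposition}\label{code}
There are matrices $C_1,\ldots,C_{r-1}\in\mathcal G_5$, and an algorithm which
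computes from each $g\in F$ a further matrix $C_r\in\mathcal G_5$, with the
following properties.

a) If $g\notin\mathcal N$, then $C_1,\ldots,C_r$ are contractions for some norm on
$\R^5$ satisfying $\|z\|_0\le\|z\|\le2\|z\|_0$.

b) If $g\in\mathcal N$, then $C_1,\ldots,C_r$ generate an unbounded semigroup.
\end{proposition}

\begin{proof}
Let $U_1,\ldots,U_{r-2}$ be the maps $x\mapsto axa^{-1}$ and $x\mapsto cx$
together with their inverses, where $a$ runs over the generators and $c$ over the
relators of the presentation. They lie in $GL(4,\cO)$ and preserve $\nu$. For a
word $w$ of length $|w|\ge0$ in the letters $1,\ldots,r-2$, let $U_w$ be the
corresponding product. These products preserve $\mathcal N$, and they include left
multiplication by each conjugate of a relator or of its inverse. Hence
\begin{equation}\label{orbit}
\{U_w1: w\text{ a word}\}=\mathcal N .
\end{equation}

We first bound from below the distance between $g$ and a point of this orbit. Let
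$|\cdot|$ be the standard Euclidean norm, and let $\kappa\ge1$ bound the operator
norms of the conjugate matrices $U_i'$. Choose positive powers $\theta$ and
$\delta$ of $\eta$ with
$$\theta\le\kappa^{-2},\qquad \delta\le\frac1{6(1+|g'|)^2}.$$
Here $\theta$ is independent of $g$, and $\delta$ can be computed from $g$.
Suppose that $y=U_w1-g$ is non-zero. Then $\nu(y)$ is a positive element of $\cO$,
so $\nu(y)\,|\nu(y)'|\ge1$. Also
$$|\nu(y)'|\le3|y'|^2\le3\kappa^{2|w|}(1+|g'|)^2 .$$
Since $\nu(y)=2-2\langle U_w1,g\rangle$, we obtain
\begin{equation}\label{gap}
\langle U_w1,g\rangle+\delta\theta^{|w|}\le1\qquad\text{whenever }U_w1\ne g .
\end{equation}

For $i\le r-2$ put $C_i(x,t)=(U_ix,\theta t)$, and define $C_w$ in the same way as
$U_w$. Put
$$\lambda(x,t)=\langle x,g\rangle+\delta t,\qquad
P(x,t)=\lambda(x,t)\,(g,0),\qquad
Q(x,t)=\langle x,1\rangle\,(1,1).$$
The maps $P$ and $Q$ are idempotents of rank one with entries in $\cO$. We replace
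them by the invertible maps
$$C_{r-1}=\eta I+(1-\eta)Q,\qquad C_r=\eta I+(1-\eta)P .$$
Both have determinant $\eta^4$, so they lie in $\mathcal G_5$. Only $C_r$ depends
on $g$.

To prove a), let $g\notin\mathcal N$ and define
$$\|z\|=\max\Big(\|z\|_0,\ \sup_w|\lambda(C_wz)|\Big).$$
By the Cauchy--Schwarz inequality, $\|z\|_0\le\|z\|\le2\|z\|_0$ and
$\|(g,0)\|=1$. The maps $C_1,\ldots,C_{r-2}$ are contractions by the definition of
the norm. The empty word gives $|\lambda(z)|\le\|z\|$, so $P$ is a contraction.
By (\ref{orbit}) and (\ref{gap}), the numbers
$$\lambda(C_w(1,1))=\langle U_w1,g\rangle+\delta\theta^{|w|}$$
lie in $[-1,1]$. Therefore $\|(1,1)\|=1$. As $|\langle x,1\rangle|\le\|(x,t)\|$,
the map $Q$ is also a contraction. Finally, $C_{r-1}$ and $C_r$ are convex
combinations of contractions.

To prove b), let $g\in\mathcal N$. There are words $w$ and $\bar w$ with $U_w1=g$
and $U_{\bar w}g=1$. Then
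$$QC_{\bar w}PC_w(1,1)=(1+\delta\theta^{|w|})\,(1,1).$$
We have $C_{r-1}^h\to Q$ and $C_r^h\to P$ as $h\to\infty$. So the closure of the
semigroup generated by the $C_i$ contains a matrix with an eigenvalue greater than
$1$, together with all its powers. The semigroup is therefore unbounded.
\end{proof}

Note that in case a) the operator norm of any matrix $M$ satisfies
$\|M\|\le2\|M\|_0$. This bound does not involve $g$.

\subsection{Proof of Theorem B in dimension ten}

Choose a positive power $\epsilon$ of $\eta$ such that
$2\epsilon\|I+ae_{ij}\|_0\le1$ for all $i\ne j$ and $a\in\{\pm1,\pm\sqrt2\}$. Let
$\Sigma\subset\mathcal G_5$ consist of these matrices $\epsilon(I+ae_{ij})$, the
scalar $\eta I$, and $C_1,\ldots,C_{r-1}$. Given $g\in F$, put $A=C_r$ and let
$\G$ be the semigroup generated by $\Sigma$ and $A$. It is ample, with $q=1$.

If $g\notin\mathcal N$, then all generators are contractions for the norm of
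Proposition \ref{code}, and $\G$ is bounded. If $g\in\mathcal N$, then $\G$ is
unbounded. By Proposition \ref{dich}, the action of $\G$ on $T^5\cong\T^{10}$ has
$\mathcal P$ exactly when $g\in\mathcal N$. An algorithm for $\mathcal P$ would
thus solve the word problem. This proves part a). \hfill$\Box$

\subsection{Proof of Theorem B for two generators}

We keep the matrices $C_1,\ldots,C_r$ of Proposition \ref{code}. Let
$E_1,\ldots,E_{50}$ be a $\Z$-basis of $M(5,\cO)$, and put
$$L=2r+102,\qquad m=4L,\qquad p_l=L+2r+2l\quad(1\le l\le50).$$
We write $x\in\R^{5m}$ as a sequence of blocks $x_j\in\R^5$, indexed by
$j\in\Z/m\Z$.

Let $B\in\mathcal G_{5m}$ be the involution which acts as follows.
\begin{itemize}
\item It changes the sign of $x_0$.
\item It exchanges $x_L$ with $x_{L+2r+1}$, and $x_{L+2i-1}$ with $x_{L+2i}$ for
$1\le i\le r$.
\item It replaces $x_{p_l+1}$ by $E_lx_{p_l}-x_{p_l+1}$ for $1\le l\le50$.
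\item It leaves the remaining blocks unchanged.
\end{itemize}
Thus $B$ does not depend on $g$, and it involves only the blocks with index in
$\{0\}\cup[L,2L-1]$.

Given $g$, compute a positive power $\epsilon$ of $\eta$ with
$$2\epsilon\|(C_r\cdots C_1)^{-1}\|_0\le1,\qquad
\epsilon(2\|E_l\|_0+1)\le1\quad(1\le l\le50).$$
Define $A\in\mathcal G_{5m}$ by $(Ax)_{j+1}=M_jx_j$, where
$$M_j=\begin{cases}
\epsilon(C_r\cdots C_1)^{-1}& j=0,\\
I& j=L+2i,\ \ 0\le i\le r,\\
C_i& j=L+2i-1,\ \ 1\le i\le r,\\
\epsilon I&\text{otherwise.}
\end{cases}$$
The product $M_{m-1}\cdots M_1M_0$ is a scalar matrix $\eta^NI$ with $N\ge1$. Its
cyclic rearrangements are conjugate to it, so $A^m=\eta^NI$. In particular $A$ is
a hyperbolic automorphism of $T^{5m}$. Let $\G$ be the semigroup generated by $A$
and $B$, and put $\tau=A^m$.

\begin{lemma}\label{bdd}
The semigroup $\G$ is bounded if and only if $g\notin\mathcal N$.
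\end{lemma}

\begin{proof}
Let $g\notin\mathcal N$. Give $\R^{5m}$ the norm $\max_j\|x_j\|$, with
$\|\cdot\|$ as in Proposition \ref{code}. Every $M_j$ is a contraction, so $A$ is
one. Each block of $BAx$ is either a block of $Ax$ up to sign, or it equals
$$\epsilon\,(E_lx_{p_l-1}-x_{p_l})$$
for some $l$. By the choice of $\epsilon$, the map $BA$ is also a contraction.
Since $B^2=I$, every element of $\G$ has the form $\gamma$ or $\gamma B$, where
$\gamma$ is a product of copies of $A$ and $BA$. Hence $\G$ is bounded.

Let $g\in\mathcal N$. For $1\le i\le r$ consider the element
$$BA\,(D_rA)\cdots(D_2A)(D_1A)\in\G,$$
where $D_i=A$ and $D_h=B$ for $h\ne i$. Its successive factors move a vector
supported in block $L$ through the blocks $L+1,\ldots,L+2r+1$ and back to block
$L$. The factor $D_i$ multiplies it by $C_i$, and all other factors leave its
value unchanged. So this element preserves block $L$ and acts on it as $C_i$. By
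Proposition \ref{code}, $\G$ is unbounded.
\end{proof}

\begin{lemma}\label{amp}
The semigroup $\G$ is ample.
\end{lemma}

\begin{proof}
Since $A^{-1}=\tau^{-1}A^{m-1}$ and $B^{-1}=B$, the semigroup $\widetilde\G$ is a
group. For $E\in M(5,\cO)$ let $X_j(E)$ be the map which adds $Ex_j$ to the block
$x_{j+1}$. A direct computation gives
\begin{equation}\label{conj}
AX_j(E)A^{-1}=X_{j+1}(M_{j+1}EM_j^{-1}).
\end{equation}

Fix $l$ and put $p=p_l$. We can write $A^pBA^{-p}=RB_1$, where $R$ changes the
sign of $x_p$, and $B_1$ is an involution involving only the blocks with index in
$$[L+p,\,2L-1+p]\subset[2L,\,4L-1].$$
Neither $B$ nor $R$ involves these blocks, so both commute with $B_1$. Hence
$(BA^pBA^{-p})^2=(BR)^2$. The map $BR$ sends $(x_p,x_{p+1})$ to
$(-x_p,-E_lx_p-x_{p+1})$, and it agrees with $B$ on the other blocks. Therefore
$$X_{p_l}(2E_l)=(BR)^2\in\widetilde\G .$$

We have $M_j=\epsilon I$ for $p_1\le j\le p_{50}$. So (\ref{conj}) shows that
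$X_{p_{50}}(2E_l)\in\widetilde\G$ for every $l$, and hence that
$X_{p_{50}}(2E)\in\widetilde\G$ for every $E\in M(5,\cO)$. All the $M_j$ are
invertible over $\cO$. Using (\ref{conj}) again, we get $X_j(2E)\in\widetilde\G$
for all $j$ and $E$.

Thus $I+ae_{uv}\in\widetilde\G$ whenever $a\in2\cO$ and the coordinate $u$ lies in
the block following that of the coordinate $v$. These pairs define a strongly
connected directed graph on the $5m$ coordinates. For distinct $u,v,w$ we have the
commutator relation
$$[I+ae_{uv},\,I+ce_{vw}]=I+ac\,e_{uw}.$$
Applying it along shortest paths, we see that $\G$ is ample with $q=2^{5m}$.
\end{proof}

Put $n=10m$ and regard $A$ and $B$ as elements of $SL(n,\Z)$. By the last two
lemmas and Proposition \ref{dich}, the action of $\G$ on $\T^n$ has $\mathcal P$
exactly when $g\in\mathcal N$. As $A$ is computable from $g$, part b) follows, and
Theorem B is proved. \hfill$\Box$

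\begin{corollary}
Let $n$ and $B$ be as in Theorem B. When $A$ and $B$ generate an expansive
semigroup, let $l(A)$ be the least $l$ for which the condition of Proposition
\ref{cert} holds. No computable function of $A$ bounds $l(A)$.
\end{corollary}

\begin{proof}
With such a bound, Proposition \ref{cert} would decide expansiveness.
\end{proof}

\begin{remark}
In all our examples the group generated by $\G$ is ample and unbounded, so its
action is of rigid type whatever $g$ may be. The undecidability comes entirely
from the absence of inverses. Two questions remain open here. Theorems A and B do
not say whether expansiveness of semigroups on $\T^n$ is decidable for
$4\le n\le9$. Nor do our methods apply to the question of Lind and Schmidt, which
concerns a group acting on infinite-dimensional compact groups.
\end{remark}

\end{document}
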